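\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Vector-valued spherical maximal inequalities]{The Fefferman--Stein inequality for the spherical maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

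\begin{document}

\begin{abstract}
We determine the exponents for which the spherical maximal operator is bounded on $L^p(\R^d;\ell^q)$. For every $d\geq2$ and $p<\infty$, this happens if and only if $p,q>\frac{d}{d-1}$ and $p<dq$. Part of this range lies outside the region given by the $L^p$-improving and sparse bounds for the operator. We reach it through a mixed-norm estimate for the wave equation, which we derive from the multilinear Kakeya inequality. As an application, we obtain sharp majorization and extrapolation theorems for the weights of the spherical maximal operator.
\end{abstract}

\maketitle

\section{Introduction}

A basic theorem of Fefferman and Stein \cite{FS71} says that the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\R^d;\ell^q)$ for all $p\in(1,\infty)$ and $q\in(1,\infty]$. For $p>q$ this is a statement about weights. Every function in $L^{(p/q)'}(\R^d)$ has an $A_1$ majorant $W$ of comparable norm, and $M$ is bounded on $L^q(W)$.

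The spherical maximal operator is defined on continuous functions on $\R^d$, $d\geq 2$, by
\[
\M f(x):=\sup_{t>0}\Big|\int_{S^{d-1}}f(x-ty)\dd\sigma(y)\Big|,
\]
where $\sigma$ is normalized surface measure. By the theorems of Stein \cite{St76} and Bourgain \cite{Bo86}, it is bounded on $L^p(\R^d)$ exactly when $p>d'=\frac{d}{d-1}$. The goal of this work is to find all $p$ and $q$ for which
\begin{equation}\label{eq:FS}
\Big\|\Big(\sum_j(\M f_j)^q\Big)^{\frac1q}\Big\|_{L^p(\R^d)}\lesssim_{d,p,q}\Big\|\Big(\sum_j|f_j|^q\Big)^{\frac1q}\Big\|_{L^p(\R^d)}.
\end{equation}
Our main result is the following.

\begin{TheoremLetter}\label{thm:A}
Let $d\geq2$, $p\in[1,\infty)$ and $q\in[1,\infty]$. Then \eqref{eq:FS} holds for all sequences of continuous functions if and only if
\[
p>\frac{d}{d-1},\qquad q>\frac{d}{d-1},\qquad p<dq.
\]
\end{TheoremLetter}

The case $p\leq q$ follows from the scalar theorem and positivity, so the difficulty lies in the case $p>q$. Several partial results are available there.

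For $d\geq3$, the range $d'<p,q<d$ can be found in the work of Deleaval and Kriegler \cite{DK19}. The weighted estimates of \cite{DV96,CGG02} give $d'<q<p<(d-1)q$ by extrapolation. Lacey \cite{La19} proved sparse bounds for $\M$ in the interior of the $L^p$-improving region of Schlag and Sogge \cite{Sc97,SS97}. Together with limited range extrapolation \cite{AM07}, these give \eqref{eq:FS} for $d'<q<p<dq$ under the additional condition
\begin{equation}\label{eq:knapp}
\frac1p>\frac{d+1}{(d-1)q}-1.
\end{equation}
This condition comes from a Knapp example, which also rules out sparse bounds beyond the line in \eqref{eq:knapp}. It is a restriction precisely when
\[
q<q_*:=\frac{d^2+1}{d(d-1)}.
\]
As $q\downarrow d'$, it confines $p$ to the range $p<d$, whereas Theorem~\ref{thm:A} allows $p<\frac{d^2}{d-1}$.

\bigskip

No characterization of the weights for $\M$ is known; see the discussion in \cite{FRS26}. As recorded in \cite{CW17}, it was conjectured in \cite[p.~83]{CGG02} that the weights $u^{\frac{d-1}{d}}$ with $u\in A_1$ are admissible. If this were true for every $q>d'$, Theorem~\ref{thm:A} would follow from the Rubio de Francia algorithm. However, the Knapp example shows that it is false for $q<q_*$; see Proposition~\ref{prop:A1}. Nonetheless, the majorization property that this conjecture predicts does hold.

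\begin{TheoremLetter}\label{thm:B}
Let $d\geq2$ and $q,s\in(1,\infty)$. The following are equivalent:
\begin{enumerate}[(i)]
\item\label{it:B1} $q>\frac{d}{d-1}$ and $s>\frac{d}{d-1}$;
\item\label{it:B2} there is a $C>0$ such that every $0\leq w\in L^s(\R^d)$ has a majorant $W\geq w$ with $\|W\|_{L^s}\leq2\|w\|_{L^s}$ and
\[
\int_{\R^d}(\M f)^qW\dd x\leq C\int_{\R^d}|f|^qW\dd x\qquad\text{for all continuous $f$}.
\]
\end{enumerate}
\end{TheoremLetter}

Both theorems rest on an estimate for the half-wave propagator at the corner of the range in Theorem~\ref{thm:A}.

\begin{TheoremLetter}\label{thm:C}
Let $d\geq2$, $q=\frac{d}{d-1}$, $p=\frac{d^2}{d-1}$ and $\eps>0$. Then
\[
\Big\|\Big(\sum_j\int_R^{2R}\big|e^{it|D|}f_j\big|^q\dd t\Big)^{\frac1q}\Big\|_{L^p(\R^d)}\lesssim_{d,\eps}R^{\frac{d-1}{2}+\eps}\Big\|\Big(\sum_j|f_j|^q\Big)^{\frac1q}\Big\|_{L^p(\R^d)}
\]
for all $R\geq1$ and all Schwartz functions $f_j$ with Fourier support in $\{\frac15\leq|\xi|\leq5\}$.
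\end{TheoremLetter}

For $d=2$ we have $(p,q)=(4,2)$, and Theorem~\ref{thm:C} is a form of Carbery's square function estimate \cite{Ca83}. Thus our contribution lies mainly in dimensions $d\geq3$. There, Theorem~\ref{thm:C} would follow by interpolating an elementary $L^\infty(\ell^1)$ bound with the conjectured $L^{\frac{2d}{d-1}}$ estimate for Stein's square function. That conjecture implies the Bochner--Riesz and Kakeya conjectures, and partial results towards it, such as \cite{LRS12,Le18}, do not reach the corner in this way. Our proof does not use the conjecture and works in every dimension.

The starting point is that $p/q=d$. Hence, the $p$-th power of the left-hand side in Theorem~\ref{thm:C} is the integral of a product of $d$ sums over $j$. When the $d$ factors have transversal frequency supports, we can expand the sums and use a scalar estimate of Loomis--Whitney type. We obtain this estimate from a multilinear square function bound in the spirit of Bennett, Carbery and Tao \cite{BCT06} and Lee \cite{Le18}. We then remove the transversality by the method of Bourgain and Guth \cite{BG11}. At $q=2$ and $p=\frac{2d}{d-1}$ this method loses a power of $R$ when $d\geq3$. At our exponents the induction closes, and simple orthogonality is enough to treat the narrow part.

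\bigskip

The paper has the following structure:
\begin{itemize}
\item Section~\ref{sec:prelim} collects the tools we need.
\item In Section~\ref{sec:multi} we prove the transversal estimate.
\item In Section~\ref{sec:linear} we deduce Theorem~\ref{thm:C}.
\item In Section~\ref{sec:main} we sum over all scales and prove Theorem~\ref{thm:A}.
\item In Section~\ref{sec:weights} we prove Theorem~\ref{thm:B} and an extrapolation theorem, and we discuss powers of $A_1$ weights.
\end{itemize}

\subsection*{Notation}
Implicit constants may always depend on $d$. Other dependencies are indicated by subscripts or stated in the text. We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, and $m(D)$ is the Fourier multiplier with symbol $m$. We split $x=(x',x_d)\in\R^{d-1}\times\R$ and set $\mathbf e:=(0,\dots,0,1)$. For a sequence $f=(f_j)$ we write $|f|_q:=(\sum_j|f_j|^q)^{1/q}$. By monotone convergence, it suffices to prove all estimates for finite sequences.

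\section{Preliminaries}\label{sec:prelim}

For $r>0$ we set
\[
\Phi_r(x):=r^{-d}(1+|x|/r)^{-d-1}.
\]
We use without further mention that $\Phi_r*\Phi_s\lesssim\Phi_s$ for $r\leq s$, and that $\Phi_r(x-y)\leq(1+|y|/r)^{d+1}\Phi_r(x)$.

\subsection{Orthogonality and interpolation}
The scalar case of the first lemma is standard; compare \cite{TVV98}.

\begin{lemma}\label{lem:orth}
Let $2\leq p\leq\infty$, $p'\leq q\leq p$, and let $Y=L^q(\Omega)$ for a $\sigma$-finite measure space $\Omega$. Let $(m_\tau)_{\tau\in V}$ be finitely many multipliers with $\|\check m_\tau\|_{L^1}\lesssim1$ and $\sum_\tau|m_\tau|^2\lesssim1$. Then, with all norms taken in $L^p(\R^d;Y)$,
\begin{align}
\Big(\sum_\tau\|m_\tau(D)F\|^p\Big)^{\frac1p}&\lesssim\|F\|,\label{eq:orth1}\\
\Big\|\sum_\tau m_\tau(D)F_\tau\Big\|&\lesssim(\#V)^{1-\frac2p}\Big(\sum_\tau\|F_\tau\|^p\Big)^{\frac1p}.\label{eq:orth2}
\end{align}
\end{lemma}

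\begin{proof}
For $p=q=2$ both estimates follow from Plancherel's theorem. For $p=\infty$ and any $q\in[1,\infty]$ they follow from Minkowski's inequality. The remaining cases follow from the Riesz--Thorin theorem for mixed norms \cite{BP61}.
\end{proof}

We also need a form of the Riesz--Thorin theorem in which the auxiliary functions do not depend on the operator.

\begin{lemma}\label{lem:interp}
Let $1<q\leq2$, let $I$ be an interval, and let $f$ be an integrable simple function on $\R^d$. There are integrable simple functions $(g_m)_{m\geq1}$ with $\sum_m\|g_m\|_2^2=\|f\|_q^q$ and the following property. If $T$ is a linear map from the integrable simple functions to $L^1(I)\cap L^2(I)$ with $\|Tg\|_1\leq B\|g\|_1$ for all $g$, then
\[
\|Tf\|_q^q\leq\big(B\|f\|_q^q\big)^{2-q}\Big(\sum_m\|Tg_m\|_2^2\Big)^{q-1}.
\]
\end{lemma}

\begin{proof}
The case $q=2$ is trivial, so let $q<2$ and $\vartheta:=2/q'$. Let $h$ be a simple function on $I$ with $\|h\|_{q'}=1$, and set
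\[
f_z:=\sgn(f)|f|^{q(1-z/2)},\qquad h_z:=\sgn(h)|h|^{q'z/2},\qquad H(z):=\int_I(Tf_z)h_z.
\]
Then $f_\vartheta=f$ and $h_\vartheta=h$, and $H$ is entire and bounded on $0\leq\operatorname{Re}z\leq1$. For $s\in\R$ we have $|H(is)|\leq B\|f\|_q^q$ and $|H(1+is)|\leq\|Tf_{1+is}\|_2$. Since $\log|H|$ is subharmonic, Jensen's inequality gives
\[
|H(\vartheta)|\leq\big(B\|f\|_q^q\big)^{1-\vartheta}\Big(\int_\R\|Tf_{1+is}\|_2^2\dd\mu(s)\Big)^{\frac\vartheta2},
\]
where the probability measure $\mu$ is the normalized harmonic measure of the line $\operatorname{Re}z=1$ at $\vartheta$.

Let $(u_m)$ be an orthonormal basis of $L^2(\mu)$ and put $g_m:=\int f_{1+is}\overline{u_m(s)}\dd\mu(s)$. By Parseval's identity, the integral above equals $\sum_m\|Tg_m\|_2^2$, and $\sum_m\|g_m\|_2^2=\|f\|_q^q$. It remains to take the supremum over $h$ and to note that $(1-\vartheta)q=2-q$ and $\vartheta q/2=q-1$.
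\end{proof}

\subsection{Sectors}
For $\omega\in S^{d-1}$ and $0<\theta\leq\frac1{10}$ we write
\[
\Gamma(\omega,\theta):=\Big\{\xi:\tfrac15\leq|\xi|\leq5,\ \big|\tfrac{\xi}{|\xi|}-\omega\big|\leq\theta\Big\}.
\]
Fix $\beta\in C_c^\infty((\frac18,8))$ with $\beta=1$ on $[\frac16,6]$. A \emph{bump of aperture $\theta$ at $\tau\in S^{d-1}$} is a function $\beta(|\xi|)\phi(\xi/|\xi|)$, where $\phi$ is supported within distance $3\theta$ of $\tau$ and its derivatives of order $n$ are $O_n(\theta^{-n})$. The inverse Fourier transform of a bump has $L^1$ norm $O(1)$.

If $\psi$ is a bump of aperture $R^{-1/2}$ at $\gamma$ and $|t|\leq2R$, then the kernel $k_t$ of $e^{it|D|}\psi(D)$ satisfies
\begin{equation}\label{eq:SSS}
|k_t(x)|\lesssim_N R^{-\frac{d-1}2}\big(1+|t+x\cdot\gamma|\big)^{-N}\big(1+R^{-\frac12}|x-(x\cdot\gamma)\gamma|\big)^{-N}
\end{equation}
for every $N$. This is the standard estimate of \cite{SSS91}; see also \cite[Chapter~IX, \S4]{St93}.

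Let $\mathcal E_\theta$ be a maximal $\frac\theta2$-separated subset of $S^{d-1}$. Let $(\phi_\tau)_{\tau\in\mathcal E_\theta}$ be a partition of unity on $S^{d-1}$ such that $\phi_\tau$ is supported within distance $\theta$ of $\tau$ and $\psi_\tau(\xi):=\beta(|\xi|)\phi_\tau(\xi/|\xi|)$ is a bump of aperture $\theta$.

\begin{lemma}\label{lem:kernel}
Let $R^{-1/2}\leq\theta'\leq\theta\leq\frac1{10}$, let $\tau\in\mathcal E_{\theta'}$ with $|\tau-\mathbf e|\leq2\theta$, and set
\[
\|x\|_\theta:=\frac{|x'|}{\theta R}+\frac{|x_d|}{R}.
\]
Then the kernel $k_t$ of $e^{it|D|}\psi_\tau(D)$ satisfies, for all $x\in\R^d$ and all $N$,
\[
\int_R^{2R}|k_t(x)|\dd t\lesssim R^{-\frac{d-1}2},\qquad\sup_{R\leq t\leq2R}|k_t(x)|\lesssim_N(1+\|x\|_\theta)^{-N}.
\]
\end{lemma}

\begin{proof}
Multiplying by the functions $\phi_\gamma$ with $\gamma\in\mathcal E_{R^{-1/2}}$ splits $\psi_\tau$ into $O(R^{\frac{d-1}2})$ bumps of aperture $R^{-1/2}$, at points with $|\gamma-\mathbf e|\leq4\theta$. We apply \eqref{eq:SSS} to each of them.

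If $|x|\geq R/2$, the last factors in \eqref{eq:SSS} have a bounded sum over $\gamma$, and the middle factor is integrable in $t$. If $|x|<R/2$, the middle factor is $O(R^{-N})$. This proves the first estimate. For the second, we decompose $x$ along $\gamma$ and use $\theta R\geq R^{1/2}$ to get
\[
\|x\|_\theta\lesssim1+|t+x\cdot\gamma|+R^{-\frac12}|x-(x\cdot\gamma)\gamma|.\qedhere
\]
\end{proof}

\subsection{The multilinear Kakeya inequality}
We call sets $\mathcal N_1,\dots,\mathcal N_d\subseteq S^{d-1}$ \emph{$\nu$-transversal} if $|\det(n_1,\dots,n_d)|\geq\nu$ whenever $n_i\in\mathcal N_i$. We use Guth's endpoint version of the inequality from \cite{BCT06}.

\begin{theorem}[\cite{Gu10}]\label{thm:kakeya}
Let $\mathcal N_1,\dots,\mathcal N_d$ be $\nu$-transversal. Let $\mathcal T_i$ be a countable family of infinite cylinders of radius $r$ with directions in $\mathcal N_i$, and let $a_T\geq0$. Then
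\[
\int_{\R^d}\prod_{i=1}^d\Big(\sum_{T\in\mathcal T_i}a_T\ind_T\Big)^{\frac1{d-1}}\dd x\lesssim_\nu r^d\prod_{i=1}^d\Big(\sum_{T\in\mathcal T_i}a_T\Big)^{\frac1{d-1}}.
\]
\end{theorem}

The version with coefficients follows from the one for finite families with $a_T=1$ by repeating cylinders, homogeneity and monotone convergence.

\subsection{Scalar bounds for the spherical maximal operator}\label{subsec:scalar}
Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ that equals $1$ on the unit ball, and put $\beta_0:=\chi-\chi(2\,\cdot)$. Define
\[
\sigma^0:=\chi(D)\sigma,\qquad\sigma^k:=\beta_0(2^{-k}D)\sigma\quad(k\geq1),\qquad\M_kf:=\sup_{t>0}|f*\sigma^k_t|,
\]
where $\sigma_t^k:=t^{-d}\sigma^k(\cdot/t)$. For Schwartz functions we have $\M f\leq\sum_{k\geq0}\M_kf$ and $\M_0f\lesssim Mf$. The proofs of the theorems of Stein and Bourgain give
\begin{equation}\label{eq:scalar}
\|\M_k\|_{L^{d'}\to L^{d'}}\lesssim1,\qquad\|\M_k\|_{L^r\to L^r}\lesssim_r2^{-\kappa(r)k}\quad(d'<r<\infty)
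\end{equation}
for some $\kappa(r)>0$. Indeed, $\M_k$ has weak $L^1$ norm $O(2^k)$, $L^2$ norm $O(2^{-k(d-2)/2})$ and $L^\infty$ norm $O(1)$; see \cite[Section~6.5]{Gr14}. Interpolation gives \eqref{eq:scalar}, except for the decay when $d=2$, for which we refer to \cite{Bo86,MSS92}.

\section{Transversal estimates}\label{sec:multi}

In this section and the next we fix
\[
q:=\frac{d}{d-1},\qquad p:=dq.
\]
We note that $q-1=\frac1{d-1}$, $(d-1)(2-q)=d-2$, and $p'\leq q\leq2\leq p$.

Let $K\geq2$, $KR^{-1/2}\leq\theta\leq\frac1{10}$ and $\theta':=\theta/K$. On the cap $|\omega-\mathbf e|\leq3\theta$ we use the coordinates
\[
v(\omega):=\frac{\omega'}{\theta\omega_d}\in\R^{d-1}.
\]
They satisfy $|v(\omega)|\lesssim1$ and $|v(\omega)-v(\tilde\omega)|\eqsim|\omega-\tilde\omega|/\theta$. We call $\tau_1,\dots,\tau_d\in\mathcal E_{\theta'}$ a \emph{transversal tuple} if $|\tau_i-\mathbf e|\leq2\theta$ for all $i$ and
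\begin{equation}\label{eq:trans}
\big|\det\big((v(\omega_1),1),\dots,(v(\omega_d),1)\big)\big|\geq K^{1-d}\qquad\text{whenever }|\omega_i-\tau_i|\leq\theta'.
\end{equation}
For $\tau\in\mathcal E_{\theta'}$ and a parameter $N\geq d+1$ we set
\[
S_\tau f(y):=\int_R^{2R}\big|e^{it|D|}\psi_\tau(D)f(y)\big|^q\dd t,\qquad S^*_\tau f(x):=\sup_{y\in\R^d}\frac{S_\tau f(y)}{(1+\theta|x-y|)^N}.
\]

\begin{proposition}\label{prop:multi}
For every $\eps>0$ there is an $N=N(d,\eps)$ such that, for every transversal tuple and every finite sequence $f=(f_j)$ of Schwartz functions,
\[
\int_{\R^d}\prod_{i=1}^d\Big(\sum_jS^*_{\tau_i}f_j\Big)\dd x\lesssim_{\eps,K}R^{\frac{d^2}2+\eps}\,\theta^{d(d-2)}\,\|f\|_{L^p(\ell^q)}^p.
\]
\end{proposition}

The proof uses two lemmas. The first is a multilinear square function estimate of the kind found in \cite{BCT06,Le18}. Since we need it uniformly for families of different surfaces, we include a proof. It follows the induction on scales of \cite{BCT06}, arranged as in the ball inflation argument of \cite{BD17}.

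\begin{lemma}\label{lem:square}
Let $\rho,C_0\geq1$ and let $\mathcal N_1,\dots,\mathcal N_d$ be $\nu$-transversal. For each $i$, let $(F_{i,\alpha})_\alpha$ be a countable family in $L^2(\R^d)$ such that $\widehat{F_{i,\alpha}}$ vanishes outside a set $\Sigma_{i,\alpha}$. Suppose that for each $\eta\in\Sigma_{i,\alpha}$ there is an $n\in\mathcal N_i$ with
\begin{equation}\label{eq:flat}
|n\cdot(\tilde\eta-\eta)|\leq C_0\big(|\tilde\eta-\eta|^2+\rho^{-1}\big)\qquad\text{for all }\tilde\eta\in\Sigma_{i,\alpha}.
\end{equation}
If $E_i:=\sum_\alpha|F_{i,\alpha}|^2\in L^1(\R^d)$, then for all $\eps>0$ we have
\[
\int_{\R^d}\prod_{i=1}^d(E_i*\Phi_1)^{\frac1{d-1}}\dd x\lesssim_{\eps,\nu,C_0}\rho^{\eps-\frac d{d-1}}\prod_{i=1}^d\|E_i\|_1^{\frac1{d-1}}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\nu$ and $C_0$. Put $I(r):=\int\prod_i(E_i*\Phi_r)^{\frac1{d-1}}\dd x$. We claim that
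\begin{equation}\label{eq:inflate}
I(r)\leq CI(r^2)\qquad\text{for }1\leq r\leq\rho^{\frac12}.
\end{equation}
Assuming this, we apply it with $r=\rho^{2^{-k}}$ for $k=1,2,\dots$ until $r\leq2$. This takes $O(\log\log(10\rho))$ steps, so $I(1)\lesssim_\eps\rho^\eps I(\rho)$. Since $\|E_i*\Phi_\rho\|_{d'}\lesssim\rho^{-1}\|E_i\|_1$, the lemma then follows from H\"older's inequality.

To prove \eqref{eq:inflate}, take $\zeta\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$. For $F\in L^2(\R^d)$ and $\gamma\in\Z^d$ write $F^\gamma:=\zeta(rD-\gamma)F$. Then
\begin{equation}\label{eq:localorth}
|F|^2*\Phi_r\lesssim\sum_\gamma|F^\gamma|^2*\Phi_r,\qquad\sum_\gamma|F^\gamma|^2\lesssim|F|^2*\Phi_r.
\end{equation}
For the first estimate, let $\varphi$ be a Schwartz function with compact Fourier support and $|\varphi|\geq1$ on the unit ball. The functions $\varphi((x-\cdot)/r)F^\gamma$ have boundedly overlapping Fourier supports. Hence the average of $|F|^2$ over $B(x,r)$ is $\lesssim\sum_\gamma|F^\gamma|^2*\Phi_r(x)$, and we convolve this inequality with $\Phi_r$. For the second estimate, note that $F^\gamma(x)=\int\check\zeta(y)F(x-ry)e^{i\gamma\cdot y}\dd y$. We periodize the integrand and use Parseval's identity and the Cauchy--Schwarz inequality.

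Fix $i,\alpha,\gamma$ with $F_{i,\alpha}^\gamma\neq0$. By \eqref{eq:flat} and $r^2\leq\rho$, there are $\eta\in\R^d$ and $n\in\mathcal N_i$ such that the Fourier support of $F^\gamma_{i,\alpha}$ lies in
\[
\{\tilde\eta:|\tilde\eta-\eta|\lesssim r^{-1},\ |n\cdot(\tilde\eta-\eta)|\lesssim r^{-2}\}.
\]
We reproduce $F^\gamma_{i,\alpha}$ with a smooth multiplier adapted to this box and apply the Cauchy--Schwarz inequality. It follows that $H:=|F^\gamma_{i,\alpha}|^2*\Phi_r$ satisfies
\[
H(x)\lesssim r^{d-1}\int_{\R^d}H(z)\Phi_{r^2}(x-z)\Big(1+\frac{\dist(x,z+\R n)}r\Big)^{-d-1}\dd z.
\]
Let $Q$ be a cube with side length $r^2$ and center $c$. Cover $\R^d$ by boundedly overlapping cylinders $T$ of radius $r$ parallel to $n$, and put
\[
a_T:=r^{d-1}\int_{\R^d}H(z)\Phi_{r^2}(c-z)\Big(1+\frac{\dist(z,T)}r\Big)^{-d-1}\dd z.
\]
Then $H\lesssim\sum_Ta_T\ind_T$ on $Q$, and $\sum_Ta_T\lesssim r^{d-1}H*\Phi_{r^2}(c)$.

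Let $\mathcal T_i$ collect these cylinders over all $\alpha$ and $\gamma$. By \eqref{eq:localorth},
\[
E_i*\Phi_r\lesssim\sum_{T\in\mathcal T_i}a_T\ind_T\quad\text{on }Q,\qquad\sum_{T\in\mathcal T_i}a_T\lesssim r^{d-1}E_i*\Phi_{r^2}(c).
\]
Theorem~\ref{thm:kakeya} now gives
\[
\int_Q\prod_i(E_i*\Phi_r)^{\frac1{d-1}}\dd x\lesssim r^{2d}\prod_i\big(E_i*\Phi_{r^2}(c)\big)^{\frac1{d-1}}\lesssim\int_Q\prod_i(E_i*\Phi_{r^2})^{\frac1{d-1}}\dd x.
\]
Summing over a tiling of $\R^d$ by such cubes proves \eqref{eq:inflate}.
\end{proof}

The second lemma is the scalar estimate of Loomis--Whitney type.

\begin{lemma}\label{lem:LW}
For every transversal tuple, every $\eps>0$ and all $f_1,\dots,f_d\in L^q(\R^d)$,
\[
\int_{\R^d}\prod_{i=1}^dS^*_{\tau_i}f_i\dd x\lesssim_{\eps,K}R^{\eps-\frac{d(d-2)}2}\,\theta^{-1}\prod_{i=1}^d\|f_i\|_q^q.
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may assume that the $f_i$ are simple. Fix $i$ and write $f=f_i$ and $\tau=\tau_i$. Let $(g_m)$ be given by Lemma~\ref{lem:interp}. For each $y$ we apply that lemma to the map that sends $g$ to the function $t\mapsto e^{it|D|}\psi_\tau(D)g(y)$ on $[R,2R]$. Using Lemma~\ref{lem:kernel}, we obtain
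\begin{equation}\label{eq:LW1}
S_\tau f(y)\lesssim R^{-\frac{d-2}2}\|f\|_q^{q(2-q)}\Big(\sum_m\int_R^{2R}\big|e^{it|D|}\psi_\tau(D)g_m(y)\big|^2\dd t\Big)^{\frac1{d-1}}.
\end{equation}

We convert the time integral into a sum over thin shells. For integers $k,n\geq0$ put
\[
F_{m,k,n}:=\Big(\frac{2^n}{n!}\Big)^{\frac12}(R|D|-k)^n\,\ind_{[k,k+1)}(R|D|)\,\psi_\tau(D)g_m.
\]
By Plancherel's theorem, $\sum_{m,k,n}\|F_{m,k,n}\|_2^2\lesssim\|f\|_q^q$. On the $k$-th shell we expand
\[
e^{it|\xi|}=e^{itk/R}\sum_{n\geq0}\frac{(it/R)^n}{n!}(R|\xi|-k)^n.
\]
We use the Cauchy--Schwarz inequality in $n$, and then the orthogonality of the functions $e^{itk/R}$ on $[0,2\pi R]$. This gives
\begin{equation}\label{eq:LW2}
\int_R^{2R}\big|e^{it|D|}\psi_\tau(D)g_m(y)\big|^2\dd t\lesssim R\sum_{k,n}|F_{m,k,n}(y)|^2.
\end{equation}

Next we rescale. Let $Lx:=(x'/\theta,x_d/\theta^2)$ and $E_i:=\sum_{m,k,n}|F_{m,k,n}\circ L|^2$. Then
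\begin{equation}\label{eq:LW3}
\|E_i\|_1\lesssim\theta^{d+1}\|f_i\|_q^q.
\end{equation}
The Fourier transform of $F_{m,k,n}\circ L$ vanishes outside $L\Sigma$, where $\Sigma$ is the part of the support of $\psi_\tau$ in the $k$-th shell. Let $\xi,\tilde\xi\in\Sigma$ have directions $\omega,\tilde\omega$, and put $\eta:=L\xi$ and $\tilde\eta:=L\tilde\xi$. We have
\[
\theta^2\omega_d\,(v(\omega),1)\cdot(\tilde\eta-\eta)=\omega\cdot(\tilde\xi-\xi)=|\tilde\xi|-|\xi|-\tfrac12|\tilde\xi||\tilde\omega-\omega|^2,
\]
and $|\tilde\omega-\omega|\lesssim|\tilde\xi-\xi|\leq\theta|\tilde\eta-\eta|$. Hence \eqref{eq:flat} holds with $\rho:=R\theta^2\geq1$ and $C_0\lesssim1$, where the unit normal is parallel to $(v(\omega),1)$. By \eqref{eq:trans}, the resulting sets of normals are $\nu$-transversal with $\nu\gtrsim K^{1-d}$.

The sets $L\Sigma$ have diameter $O(1)$, since $|\xi'|\lesssim\theta$ and $\xi_d=k/R+O(\theta^2)$ on $\Sigma$. Therefore $E_i\lesssim E_i*\Phi_1$. As $|L^{-1}z|\leq\theta|z|$, it follows that
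\[
E_i(L^{-1}y)\lesssim(1+\theta|x-y|)^{d+1}\,E_i*\Phi_1(L^{-1}x).
\]
Combining this with \eqref{eq:LW1} and \eqref{eq:LW2} yields
\[
S^*_{\tau_i}f_i(x)\lesssim R^{-\frac{d-2}2}\|f_i\|_q^{q(2-q)}\big(R\,E_i*\Phi_1(L^{-1}x)\big)^{\frac1{d-1}}.
\]
We multiply over $i$, change variables, and apply Lemma~\ref{lem:square} and \eqref{eq:LW3}. The integral in the statement is then at most a constant times
\[
R^{-\frac{d(d-2)}2}\,R^{d'}\,\theta^{-(d+1)}\,(R\theta^2)^{\eps-d'}\,\theta^{(d+1)d'}\prod_{i=1}^d\|f_i\|_q^q.
\]
Since $-(d+1)-2d'+(d+1)d'=-1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multi}]
We first localize Lemma~\ref{lem:LW}. Tile $\R^d$ by translates $T$ of $[0,\theta R)^{d-1}\times[0,R)$ with centers $x_T$, and set $W_T(z):=(1+\|z-x_T\|_\theta)^{-d-1}$. Since $\theta^2R\geq1$, we have $\|z\|_\theta\leq2\theta|z|$. Thus Lemma~\ref{lem:kernel} and H\"older's inequality give the crude bound
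\begin{equation}\label{eq:crude}
S^*_{\tau_i}g(x)\lesssim_NR^{d+1}\int_{\R^d}|g(z)|^q(1+\|x-z\|_\theta)^{-N}\dd z.
\end{equation}

Fix $T$ and $g_1,\dots,g_d\in L^q(\R^d)$, and put $a_i:=\int|g_i|^qW_T$. For $\delta>0$, let $g_i^0$ be the restriction of $g_i$ to $\{\|z-x_T\|_\theta\leq R^\delta\}$, and let $g_i^1:=g_i-g_i^0$. Then $\|g_i^0\|_q^q\lesssim R^{(d+1)\delta}a_i$. By \eqref{eq:crude}, on $T$ we have
\[
S^*_{\tau_i}g_i^0\lesssim_NR^{d+1}a_i,\qquad S^*_{\tau_i}g_i^1\lesssim_NR^{d+1-\delta(N-d-1)}a_i.
\]
We use $S^*_{\tau_i}g_i\leq2(S^*_{\tau_i}g_i^0+S^*_{\tau_i}g_i^1)$ and expand the product over $i$. The term that contains only the $g_i^0$ is estimated by Lemma~\ref{lem:LW}. If $N$ is large in terms of $d$ and $\delta$, the integral over $T$ of every other term is $\lesssim_N R^{-d^2}\prod_ia_i$. Taking $\delta$ small in terms of $d$ and $\eps$, we obtain
\begin{equation}\label{eq:local}
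\int_T\prod_{i=1}^dS^*_{\tau_i}g_i\dd x\lesssim_{\eps,K}R^{\eps-\frac{d(d-2)}2}\,\theta^{-1}\prod_{i=1}^d\int_{\R^d}|g_i|^qW_T\dd z.
\end{equation}

Now put $h:=|f|_q^q$. We apply \eqref{eq:local} with $g_i=f_{j_i}$ and sum over $j_1,\dots,j_d$. The products on the right add up to
\[
\Big(\int hW_T\Big)^d\lesssim(\theta^{d-1}R^d)^{d-1}\int h^dW_T.
\]
Finally, we sum over $T$, using $\sum_TW_T\lesssim1$ and $\int h^d=\|f\|_{L^p(\ell^q)}^p$. The result follows because $d(d-1)-\frac{d(d-2)}2=\frac{d^2}2$ and $(d-1)^2-1=d(d-2)$.
\end{proof}

\section{The wave estimate at the critical exponents}\label{sec:linear}

We keep the notation of Section~\ref{sec:multi} and let $R\geq100$. Put $Y:=\ell^q(L^q([R,2R]))$ and $Uf:=(e^{it|D|}f_j)_{j,t}$. For $R^{-1/2}\leq\theta\leq\frac1{10}$, let $\mathbf D(\theta)$ be the least constant such that
\[
\|Uf\|_{L^p(Y)}^p\leq\mathbf D(\theta)\,R^{\frac{d^2}2}\,\theta^{d(d-2)}\,\|f\|_{L^p(\ell^q)}^p
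\]
for all finite sequences of Schwartz functions with Fourier support in a common sector $\Gamma(\omega,\theta)$. This constant is finite by Young's inequality.

\begin{proposition}\label{prop:rec}
There is a constant $C_1\geq1$, depending only on $d$, such that the following hold for all $K\geq2$ and $\eps>0$:
\begin{enumerate}[(i)]
\item\label{it:base} if $\theta<KR^{-1/2}$, then $\mathbf D(\theta)\lesssim_K1$;
\item\label{it:step} if $\theta\geq KR^{-1/2}$, then $\mathbf D(\theta)\leq C_1\mathbf D(\theta/K)+C_{\eps,K}R^\eps$.
\end{enumerate}
\end{proposition}

For \ref{it:step} we use the dichotomy of Bourgain and Guth \cite{BG11} in the following form.

\begin{lemma}\label{lem:dich}
Let $V\subseteq\{\tau\in\mathcal E_{\theta'}:|\tau-\mathbf e|\leq2\theta\}$. Then $\#V\lesssim K^{d-2}$, or $V$ contains a transversal tuple.
\end{lemma}

\begin{proof}
Let $A\geq2$ be a large dimensional constant. The set $v(V)\subseteq\R^{d-1}$ is bounded and $\frac cK$-separated, with dimensional constants. Hence $\#V\lesssim K^{d-2}$ if $v(V)$ lies within distance $A/K$ of an affine hyperplane. Suppose that it does not.

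Choose $v_i=v(\tau_i)$, $i=1,\dots,d$, spanning a simplex of maximal volume. Let $b_i$ be its barycentric coordinates and $h_i=|\nabla b_i|^{-1}$ its heights. By maximality, $|b_i|\leq1$ on $v(V)$. So $v(V)$ lies within distance $h_i$ of the hyperplane $\{b_i=0\}$, and therefore $h_i>A/K$ for all $i$. In particular, $|\det((v_i,1)_i)|\geq(A/K)^{d-1}$.

If $|\omega_l-\tau_l|\leq\theta'$, then $|v(\omega_l)-v_l|\lesssim K^{-1}$. The matrix $(b_i(v(\omega_l)))_{i,l}$ thus differs from the identity by $O(A^{-1})$, and its determinant is at least $\frac12$ when $A$ is large. The determinant in \eqref{eq:trans} is the product of these two determinants, so $\tau_1,\dots,\tau_d$ is a transversal tuple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
For \ref{it:base}, we write $f$ as a sum of $O(K^{d-1})$ pieces $\psi_\gamma(D)f$ with $\gamma\in\mathcal E_{R^{-1/2}}$. By \eqref{eq:SSS}, the kernel $k_t$ of $e^{it|D|}\psi_\gamma(D)$ has $L^1$ norm $O(1)$. Hence
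\[
\|U\psi_\gamma(D)f\|_Y^q\lesssim\Big(\int_R^{2R}|k_t|\dd t\Big)*|f|_q^q.
\]
Taking $L^d$ norms gives $\|Uf\|_{L^p(Y)}^p\lesssim_KR^d\|f\|_{L^p(\ell^q)}^p$. This suffices, since $\theta\geq R^{-1/2}$ implies $R^d\leq R^{d^2/2}\theta^{d(d-2)}$.

For \ref{it:step}, we may assume by rotation that the sector is $\Gamma(\mathbf e,\theta)$. Then $Uf=\sum_\tau F_\tau$ with $F_\tau:=U\psi_\tau(D)f$, where $\tau$ runs over the $O(K^{d-1})$ points of $\mathcal E_{\theta'}$ with $|\tau-\mathbf e|\leq2\theta$.

Fix a Schwartz function $\varphi$ with $|\varphi|\geq1$ on $[-\frac12,\frac12]^d$ and Fourier support in $B(0,\frac1{100})$. Tile $\R^d$ by cubes $Q$ with side length $1/\theta'$ and centers $c_Q$. Put $\varphi_Q:=\varphi(\theta'(\cdot-c_Q))$ and
\[
m_\tau(Q):=\|\varphi_QF_\tau\|_{L^p(Y)},\qquad V(Q):=\Big\{\tau:m_\tau(Q)\geq K^{-d}\max_{\tilde\tau}m_{\tilde\tau}(Q)\Big\}.
\]
We call $Q$ \emph{broad} if $V(Q)$ contains a transversal tuple, and \emph{narrow} otherwise.

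\emph{Narrow cubes.} By Lemma~\ref{lem:dich} we have $\#V(Q)\lesssim K^{d-2}$. For each $\tau$ there is a bump of aperture $\theta'$ at $\tau$ that equals $1$ on the Fourier support of $\varphi_QF_\tau$. We apply \eqref{eq:orth2} to the terms with $\tau\in V(Q)$ and the triangle inequality to the others. This gives
\[
\|Uf\|_{L^p(Q;Y)}^p\lesssim K^{(d-2)(p-2)}\sum_\tau m_\tau(Q)^p.
\]
We have $\sum_Q|\varphi_Q|^p\lesssim1$, and $\psi_\tau(D)f$ has Fourier support in $\Gamma(\tau,\theta')$. Hence, by \eqref{eq:orth1},
\begin{align*}
\sum_{Q\text{ narrow}}\|Uf\|_{L^p(Q;Y)}^p&\lesssim K^{(d-2)(p-2)}\,\mathbf D(\theta')\,R^{\frac{d^2}2}(\theta')^{d(d-2)}\sum_\tau\|\psi_\tau(D)f\|_{L^p(\ell^q)}^p\\
&\lesssim K^{(d-2)(p-2-d)}\,\mathbf D(\theta')\,R^{\frac{d^2}2}\,\theta^{d(d-2)}\,\|f\|_{L^p(\ell^q)}^p.
\end{align*}
These constants depend only on $d$. The power of $K$ is at most $1$, because
\[
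(d-2)(p-2-d)=-\frac{(d-2)^2}{d-1}\leq0.
\]

\emph{Broad cubes.} Let $\tau_1,\dots,\tau_d\in V(Q)$ be a transversal tuple. Since $p=dq$,
\[
\|Uf\|_{L^p(Q;Y)}^p\leq\Big(\sum_\tau m_\tau(Q)\Big)^p\lesssim_K\prod_{i=1}^dm_{\tau_i}(Q)^q.
\]
Take $N$ as in Proposition~\ref{prop:multi}. For every $x\in Q$, the rapid decay of $\varphi$ gives
\[
m_\tau(Q)^q=\Big\||\varphi_Q|^q\sum_jS_\tau f_j\Big\|_{L^d}\lesssim_{K,N}|Q|^{\frac1d}\sum_jS_\tau^*f_j(x).
\]
Therefore
\[
\|Uf\|_{L^p(Q;Y)}^p\lesssim_{K,N}\int_Q\prod_{i=1}^d\Big(\sum_jS^*_{\tau_i}f_j\Big)\dd x.
\]
There are only $O_K(1)$ transversal tuples. By Proposition~\ref{prop:multi}, the broad cubes thus contribute at most $C_{\eps,K}R^{d^2/2+\eps}\theta^{d(d-2)}\|f\|_{L^p(\ell^q)}^p$. Adding the two contributions proves \ref{it:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $R<100$ the estimate follows from Young's inequality, so let $R\geq100$. Given $\eps>0$, choose $K\geq2$ with $C_1\leq K^\eps$. Starting from $\theta=\frac1{10}$, we apply Proposition~\ref{prop:rec}\ref{it:step} until \ref{it:base} applies. The number $n$ of steps satisfies $K^n\leq R$, so
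\[
\mathbf D(\tfrac1{10})\lesssim_\eps(n+1)C_1^nR^\eps\lesssim_\eps R^{3\eps}.
\]
A general $f$ is the sum of the $O(1)$ pieces $\psi_\tau(D)f$ with $\tau\in\mathcal E_{1/10}$. Since $\frac{d^2}{2p}=\frac{d-1}2$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{The vector-valued maximal inequality}\label{sec:main}

\subsection{Summation over scales}
Recall the operators $\M_k$ from Section~\ref{subsec:scalar}.

\begin{proposition}\label{prop:Mk}
Let $q=d'$ and $p=dq$. For all $k\geq1$ and $\eps>0$ we have
\[
\|(\M_kf_j)_j\|_{L^p(\ell^q)}\lesssim_\eps2^{\eps k}\|f\|_{L^p(\ell^q)}.
\]
\end{proposition}

We first treat the dyadic ranges of radii one at a time. For $l\in\Z$ put
\[
G_l:=\Big(\sum_j\sup_{2^l\leq t\leq2^{l+1}}|f_j*\sigma_t^k|^q\Big)^{\frac1q}.
\]

\begin{lemma}\label{lem:single}
For $q=d'$, $p=dq$ and Schwartz functions $f_j$, we have
\[
\Big\|\sup_{l\in\Z}G_l\Big\|_{L^p}\lesssim_\eps2^{\eps k}\|f\|_{L^p(\ell^q)}.
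\]
\end{lemma}

\begin{proof}
Take $\beta_1\in C_c^\infty((\frac15,5))$ with $\beta_1=1$ on $[\frac14,4]$. We claim that
\begin{equation}\label{eq:Gl}
\|G_l\|_{L^p}\lesssim_\eps2^{\eps k}\|\beta_1(2^{l-k}|D|)f\|_{L^p(\ell^q)}.
\end{equation}
The lemma follows by summing the $p$-th powers over $l$ and using \eqref{eq:orth1}.

By dilation, it suffices to prove \eqref{eq:Gl} for $l=k$. Put $R:=2^k$ and $\tilde f_j:=\beta_1(|D|)f_j$. For $|\xi|\geq\frac12$ we have $\widehat\sigma(\xi)=\sum_\pm e^{\pm i|\xi|}a_\pm(|\xi|)$, where the $a_\pm$ are symbols of order $-\frac{d-1}2$; see \cite[Chapter~VIII]{St93}. So for $R\leq t\leq2R$,
\[
f_j*\sigma^k_t=R^{-\frac{d-1}2}\sum_\pm b_\pm(t,D)e^{\pm it|D|}\tilde f_j,\qquad b_\pm(t,\xi):=R^{\frac{d-1}2}a_\pm(t|\xi|)\beta_0(t\xi/R).
\]
The symbols $b_\pm$ are supported in $\frac14\leq|\xi|\leq2$, and all their derivatives are bounded uniformly in $t$ and $R$. Consequently,
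\[
|f_j*\sigma_t^k|+|\partial_t(f_j*\sigma_t^k)|\lesssim R^{-\frac{d-1}2}\sum_\pm\Phi_1*\big|e^{\pm it|D|}\tilde f_j\big|.
\]
We combine this with the Sobolev inequality $\sup_{[R,2R]}|u|\lesssim\|u\|_{L^q([R,2R])}+\|u'\|_{L^q([R,2R])}$ and Minkowski's inequality. Then \eqref{eq:Gl} follows from Theorem~\ref{thm:C}, which holds for both signs by complex conjugation.
\end{proof}

To combine the scales we use the sharp maximal function, following an idea of Seeger \cite{Se88}.

\begin{proof}[Proof of Proposition~\ref{prop:Mk}]
By density and Fatou's lemma, we may assume that the $f_j$ are Schwartz functions. Put $\Lambda:=2^{k(d+1)}$. Since $\sigma^k=\sigma*2^{kd}\check\beta_0(2^k\,\cdot)$, we have
\begin{equation}\label{eq:sigmak}
|\sigma^k|+|\nabla\sigma^k|\lesssim\Lambda\Phi_1\quad\text{on }\R^d,\qquad|\sigma^k(x)|\lesssim|x|^{-d-1}\quad\text{for }|x|\geq2.
\end{equation}
In particular, $g:=|(\M_kf_j)_j|_q$ belongs to $L^p$. Hence $\|g\|_p\lesssim\|M^\sharp g\|_p$ by \cite{FS72}, where $M^\sharp g(x_0):=\sup_{Q\ni x_0}\inf_c|Q|^{-1}\int_Q|g-c|$. We claim that
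\begin{equation}\label{eq:sharp}
M^\sharp g\lesssim\big(M(|f|_q^q)\big)^{\frac1q}+k\,M\Big(\sup_lG_l\Big).
\end{equation}
As $p>q$, this claim and Lemma~\ref{lem:single} imply the proposition.

Let $Q$ be a cube of diameter $r$ containing $x_0$. Define $g_1$, $g_2$ and $g_3$ in the same way as $g$, with the radii restricted to $t\leq r$, $r<t\leq\Lambda r$ and $t>\Lambda r$, respectively. For $x\in Q$ we have
\[
|g(x)-g_3(x_0)|\leq g_1(x)+g_2(x)+|g_3(x)-g_3(x_0)|.
\]

For $g_1$, we split $f=f\ind_B+f\ind_{B^c}$ with $B:=B(x_0,4r)$. We apply the $L^{d'}$ bound in \eqref{eq:scalar} to each $f_j\ind_B$. This shows that the first part contributes $\lesssim M(|f|_q^q)(x_0)^{1/q}$ to the average of $g_1$ over $Q$. For $y\notin B$ and $t\leq r$, \eqref{eq:sigmak} gives $|\sigma_t^k(x-y)|\lesssim\Phi_r(x_0-y)$. By Minkowski's inequality, the second part contributes $\lesssim M(|f|_q)(x_0)$.

The radii in $g_2$ meet $O(k)$ dyadic intervals, so $g_2\lesssim k\sup_lG_l$.

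Finally, for $t>\Lambda r$ the gradient bound in \eqref{eq:sigmak} gives
\[
|\sigma_t^k(x-y)-\sigma^k_t(x_0-y)|\lesssim\frac{\Lambda r}{(t+|x_0-y|)^{d+1}}\leq\Phi_{\Lambda r}(x_0-y).
\]
Hence $|g_3(x)-g_3(x_0)|\lesssim M(|f|_q)(x_0)$. This proves \eqref{eq:sharp}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Sufficiency for $q<p$.} The point $(\frac1p,\frac1q)$ lies in the interior of the triangle with vertices
\[
(0,0),\qquad\Big(\frac1{d'},\frac1{d'}\Big),\qquad P:=\Big(\frac1{dd'},\frac1{d'}\Big).
\]
It therefore equals $(1-\vartheta)P+\vartheta(\frac1r,\frac1r)$ for some $\vartheta\in(0,1)$ and $r\in(d',\infty)$. For measurable $t_j:\R^d\to(0,\infty)$, consider the linear operator that sends $(f_j)_j$ to $(f_j*\sigma^k_{t_j(x)}(x))_j$. We interpolate its bounds from Proposition~\ref{prop:Mk} and from \eqref{eq:scalar} using \cite{BP61}. Since the $t_j$ are arbitrary, we obtain
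\[
\|(\M_kf_j)_j\|_{L^p(\ell^q)}\lesssim_{\eps,r}2^{k((1-\vartheta)\eps-\vartheta\kappa(r))}\|f\|_{L^p(\ell^q)}.
\]
For small $\eps$ this is summable over $k\geq1$, and the term $k=0$ is covered by \cite{FS71}. This proves \eqref{eq:FS} for Schwartz functions. It extends to $C_c(\R^d)$ by mollification and Fatou's lemma, and to all continuous functions by monotone convergence.

\emph{Sufficiency for $p\leq q$.} Put $b:=|f|_q$. If $q=\infty$, we use $\M f_j\leq\M b$. Otherwise put $a_j:=|f_j|^{q/p}b^{1-q/p}$, with $a_j=0$ where $b=0$. These functions are continuous and $\sum_ja_j^p=b^p$. H\"older's inequality gives $\M f_j\leq(\M a_j)^{p/q}(\M b)^{1-p/q}$, and then
\[
\int\Big(\sum_j(\M f_j)^q\Big)^{\frac pq}\leq\Big(\sum_j\int(\M a_j)^p\Big)^{\frac pq}\Big(\int(\M b)^p\Big)^{1-\frac pq}\lesssim_p\int b^p.
\]

\emph{Necessity.} The condition $p>d'$ is already needed for a single function \cite{St76}. For the other two conditions, note that \eqref{eq:FS} extends to multiples of indicator functions of open sets by monotone convergence.

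Suppose that $q\leq d'$. Let $f_j:=\ind_{B(x_j,\delta)}$, where $x_j$ runs over $3\delta\Z^d\cap B(0,2)$. Then $|f|_q\leq\ind_{B(0,3)}$ for $\delta<1$. If $|x-x_j|\geq\delta$, the sphere centered at $x$ through $x_j$ shows that $\M f_j(x)\gtrsim(\delta/|x-x_j|)^{d-1}$. For $|x|<1$ and small $\delta$ we get
\[
\sum_j\M f_j(x)^q\gtrsim\sum_{|x-x_j|\geq\delta}\Big(\frac\delta{|x-x_j|}\Big)^d\gtrsim\log\frac1\delta.
\]
Letting $\delta\downarrow0$ contradicts \eqref{eq:FS}.

Suppose that $p\geq dq$. For $j\geq2$ let $f_j:=(j\log j)^{-1/q}\ind_{\{j<|y|<j+1\}}$. Then $|f|_q\in L^p(\R^d)$, since $p/q\geq d\geq2$. For $|x|<\frac12$, the sphere of radius $j+\frac12$ centered at $x$ lies in the $j$-th shell. Thus $\sum_j\M f_j(x)^q\geq\sum_j(j\log j)^{-1}=\infty$, which again contradicts \eqref{eq:FS}.
\end{proof}

\section{Weights and extrapolation}\label{sec:weights}

\subsection{Majorants}
We pass from vector-valued to weighted estimates using the duality principle and the iteration algorithm of Rubio de Francia; see \cite{Ru84} and \cite[Chapter~VI]{GR85}.

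\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $p:=qs'>q$, so that $s>d'$ is equivalent to $p<dq$. By Theorem~\ref{thm:A}, \ref{it:B1} is equivalent to \eqref{eq:FS}. If \ref{it:B2} holds, then
\[
\int\sum_j(\M f_j)^qw\leq C\int|f|_q^q\,W\leq2C\|f\|_{L^p(\ell^q)}^q\|w\|_s,
\]
and \eqref{eq:FS} follows by duality.

Conversely, suppose that \eqref{eq:FS} holds with constant $C_2$, and fix $0\leq w\in L^s$. The set $\mathcal K:=\{v\geq0:\|v\|_s\leq\|w\|_s\}$ is convex and weakly compact. For finite sequences $f$ in $C_c(\R^d)$, consider the functions
\[
\mathcal K\ni v\mapsto\int\sum_j(\M f_j)^qw-C_2^q\int|f|_q^q\,v.
\]
They are affine and weakly continuous, and they form a convex family. By \eqref{eq:FS}, each of them is non-positive at some point of $\mathcal K$. By the minimax theorem, there is a single $v\in\mathcal K$ at which they are all non-positive.

Iterating this from $w_0:=w$, we find $w_n\geq0$ with $\|w_n\|_s\leq\|w\|_s$ and
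\[
\int(\M f)^qw_n\leq C_2^q\int|f|^qw_{n+1}\qquad\text{for all }f\in C_c(\R^d).
\]
By monotone convergence this extends to all continuous $f$. The function $W:=\sum_{n\geq0}2^{-n}w_n$ now satisfies \ref{it:B2} with $C=2C_2^q$.
\end{proof}

For a locally integrable $W\geq0$, let $[W]_{\M,q}$ denote the least constant in the inequality $\|\M f\|_{L^q(W)}\leq[W]_{\M,q}\|f\|_{L^q(W)}$ for continuous $f$.

\begin{corollary}\label{cor:extrap}
Let $d'<q<p<dq$, and let $\phi:[0,\infty)\to(0,\infty)$ be increasing. Suppose that $g$ and $h$ are measurable functions with
\[
\|g\|_{L^q(W)}\leq\phi([W]_{\M,q})\|h\|_{L^q(W)}\qquad\text{whenever }[W]_{\M,q}<\infty.
\]
Then $\|g\|_{L^p}\leq2^{1/q}\phi(C_{d,p,q})\|h\|_{L^p}$. No such conclusion holds for $p\geq dq$.
\end{corollary}

\begin{proof}
Let $s:=(p/q)'>d'$, and let $w\geq0$ with $\|w\|_s=1$. With $W$ and $C$ from Theorem~\ref{thm:B},
\[
\int|g|^qw\leq\phi(C^{1/q})^q\int|h|^qW\leq2\phi(C^{1/q})^q\|h\|_p^q.
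\]
We take the supremum over $w$. For the last assertion, note that $g=|(\M f_j)_j|_q$ and $h=|f|_q$ satisfy the hypothesis with $\phi(t)=1+t$, and apply Theorem~\ref{thm:A}.
\end{proof}

\subsection{Powers of \texorpdfstring{$A_1$}{A1} weights}
We end by showing why Theorem~\ref{thm:B} does not follow from the Rubio de Francia algorithm for $M$. The test function is the Knapp example from \cite{Sc97,SS97}.

\begin{proposition}\label{prop:A1}
Let $d'<q<q_*$. There is a $u\in A_1$ such that $\M$ is unbounded on $L^q(u^{\frac{d-1}d})$.
\end{proposition}

\begin{proof}
Let $\mu$ be length measure on the segment from $\mathbf e$ to $2\mathbf e$, and let $\gamma\in(0,1)$. Then $u:=(M\mu)^\gamma\in A_1$ by \cite{CR80}. For small $\delta>0$ put
\[
P:=\{|y'|<\delta^{\frac12},\ |y_d|<4\delta\},\qquad T:=\{|x'|\leq\delta^{\frac12},\ 1\leq x_d\leq2\}.
\]
We have $u\lesssim1$ on $P$ and $u\gtrsim\delta^{-\gamma(d-1)/2}$ on $T$.

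Let $x\in T$. A point $y$ of the sphere $|y-x|=|x|$ satisfies $y_d(2x_d-y_d)=|y'|^2-2x'\cdot y'$. Hence it lies in $P$ as soon as $|y'|<\delta^{1/2}$ and $y_d\leq x_d$. It follows that $\M\ind_P\gtrsim\delta^{(d-1)/2}$ on $T$. If $\M$ were bounded on $L^q(u^{\frac{d-1}d})$, we would obtain
\[
\delta^{\frac{q(d-1)}2+\frac{d-1}2-\frac{\gamma(d-1)^2}{2d}}\lesssim_{q,\gamma}\delta^{\frac{d+1}2}\qquad\text{as }\delta\downarrow0.
\]
This means that $q\geq\frac2{d-1}+\gamma\frac{d-1}d$. The right-hand side tends to $q_*$ as $\gamma\uparrow1$, so we get a contradiction for $\gamma$ close to $1$.
\end{proof}

\end{document}
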